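\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGamL}{\mathrm{P\Gamma L}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Frat}{\mathrm{Frat}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\bG}{\overline{G}}
\newcommand{\bg}{\overline{g}}
\newcommand{\bM}{\overline{M}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Finiteness of mixed Moore Cayley graphs of given undirected degree}
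\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mixed Moore graph is a mixed graph of diameter $2$ with undirected degree $r$,
directed degree $z$, and the largest conceivable number of vertices,
$(r+z)^2+z+1$. For $r=1$, infinitely many of these graphs are Cayley graphs. For
$r\ge2$, only three mixed Moore graphs with $z\ge1$ are known, and all three are
Cayley graphs. Every admissible value of $r$ leaves infinitely many feasible
values of $z$, and it has been open whether Cayley examples exist for infinitely
many of them. We prove that they do not: for each $r\ge2$ there are only finitely
many mixed Moore Cayley graphs of undirected degree $r$. We also prove, for all
$r\ge2$ and $z\ge1$, that there is no mixed Moore Cayley graph whose order is
coprime to $4r-3$. Both proofs use the classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

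A \emph{mixed graph} is a graph in which some of the edges carry a direction.
Suppose that each vertex lies on at most $r$ undirected edges and is the tail of
at most $z$ directed edges. If the diameter is $2$, then the number $n$ of
vertices is at most $(r+z)^2+z+1$, and when equality holds we speak of a
\emph{mixed Moore graph} with \emph{undirected degree} $r$ and \emph{directed
degree} $z$. For a finite group $G$ and a subset $D\subseteq G-\{1\}$, the
\emph{Cayley graph} $\Cay(G,D)$ has an edge from $x$ to $xd$ for all $x\in G$ and
$d\in D$, where two opposite edges count as one undirected edge. It therefore has
$r=|D\cap D^{-1}|$ and $z=|D|-r$. We always assume that $r,z\ge1$.

Mixed Moore graphs were introduced by Bos\'ak \cite{bosak}, and their existence is
a basic question in the degree--diameter problem (see \cite{miller-siran}). They
have no analogue in larger diameter \cite{nguyen}. When $r=1$, they are precisely
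the Kautz digraphs \cite{gimbert}, and these are Cayley graphs whenever $z+2$ is a
prime power \cite{brunat}. When $r\ge2$, Bos\'ak showed that $r$ must be one of
$3,7,13,21,\dots$, and for each of these values his conditions allow infinitely
many $z$. Yet only three graphs are known, all with $r=3$: Bos\'ak's graph of
order $18$ and two graphs of order $108$ due to J{\o}rgensen \cite{jorgensen}. The
orders $40$, $54$ and $84$ have been eliminated by computer \cite{lopez-sat}.

The three known graphs are Cayley graphs, and so the search for more has
concentrated on Cayley graphs. Following work of L\'opez, P\'erez-Ros\'es and
Pujol\`as \cite{lopez-cayley}, Erskine \cite{erskine} showed by computer that no
further Cayley examples have order at most $485$. Gavrilyuk, Hirasaka and Kabanov
\cite{ghk} excluded certain orders with the congruence that comes from Higman's
character argument. As far as we know, it had not been decided for any admissible
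$r\ge2$ whether the number of Cayley examples is finite.

We decide this for every $r$. Our main result (Theorem \ref{thm:main}) is that
\emph{for each $r\ge2$, only finitely many mixed Moore graphs of undirected degree
$r$ are Cayley graphs}. The Kautz digraphs thus form the only infinite family of
mixed Moore Cayley graphs with constant undirected degree. We also prove a result
which needs no largeness assumption (Theorem \ref{thm:coprime}): \emph{if $r\ge2$,
then the order of a mixed Moore Cayley graph is never coprime to $4r-3$}. When
$4r-3$ is a prime power, this removes one of the two residue classes of $z$ that
Bos\'ak's conditions allow.

The main tool is an exact formula, rather than a congruence, for the number of
elements of $D$ in a conjugacy class (Theorem \ref{thm:class}). For partial
difference sets, a formula of this kind was obtained by Nelson and Swartz
\cite[Theorem 3.12]{nelson-swartz}, who generalized work of Ott on generalized
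quadrangles by reducing representations over local rings. Their formula concerns
elements outside the kernel of a suitable linear character. We need one that does
not depend on linear characters, and we get it from the local integrality of the
spectral idempotents, a property which Ishida \cite{ishida} has used for the
missing Moore graph. Applied to involutions, the formula shows that $G$ has only
about $\sqrt n$ of them. The rest of the argument is finite group theory, together
with one Diophantine estimate.

Section \ref{sect:prelim} collects the results that we quote. In Section
\ref{sect:classes} we prove the class formula and Theorem \ref{thm:coprime}.
Section \ref{sect:finite} contains the proof of Theorem \ref{thm:main} and some
remarks on what remains open.

\section{Preliminaries}\label{sect:prelim}

All groups are finite. We write $x^G$ for the conjugacy class of $x$, $F(G)$ for
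the Fitting subgroup, and $O(G)$ for the largest normal subgroup of odd order.
Groups of odd order are solvable by the Feit--Thompson theorem. If $N$ is a
positive integer and $S$ is a set of primes, then $N_S$ is the largest divisor of
$N$ with all prime factors in $S$, and $N_p=N_{\{p\}}$.

\subsection{Mixed Moore graphs}\label{subsec:moore}

We identify a subset $D$ of $G$ with the sum of its elements in $\Q[G]$, and we
write $\hG$ for the sum of all elements of $G$. Let $k=|D|=r+z$. Of the $k^2+k$
words of length one or two in $D$, exactly $r$ represent the identity, and $k^2+z$
do not. Hence $\Cay(G,D)$ is a mixed Moore graph if and only if
\begin{equation}\label{eq:moore}
D^2+D=(r-1)1+\hG .
\end{equation}

\begin{thm}[Bos\'ak \cite{bosak}]\label{thm:bosak}
If a mixed Moore graph with degrees $r,z\ge1$ exists, then $4r-3=c^2$ for an odd
positive integer $c$ which divides $(4z-3)(4z+5)$.
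\end{thm}

From now on, $G$ is a group of order $n$ and $D$ satisfies \eqref{eq:moore} with
$r\ge2$. Write $c=2a+1$, so that $a\ge1$ and $r=a^2+a+1$, and put $m=k-a$. Then
\begin{equation}\label{eq:m}
n=m(m+c),\qquad m=a^2+1+z\ge a^2+2\ge c .
\end{equation}
As $c$ is odd, exactly one of $m$ and $m+c$ is even. We call the even one $e$ and
the odd one $w$. Thus
\begin{equation}\label{eq:ew}
n=ew,\qquad |e-w|=c,\qquad \gcd(e,w)\mid c,\qquad w/2\le e\le 2w .
\end{equation}

\subsection{Coprime action and Sylow $2$-subgroups}

The following facts are standard. See \cite[Chapters 5 and 6]{gorenstein} and
\cite[Chapter 3]{isaacs}; part (vi) is the Brauer--Wielandt formula
\cite{wielandt}.

\begin{lem}\label{lem:coprime}
Let $A$ act on a group $K$ of odd order, where $\gcd(|A|,|K|)=1$.
\begin{itemize}
\item[(i)] $K=[K,A]C_K(A)$ and $[K,A,A]=[K,A]$.
\item[(ii)] $|C_K(A)|=\prod_X|C_X(A)|$, where $X$ runs over the factors of an
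$A$-invariant subnormal series of $K$. In particular, $|C_X(A)|$ divides
$|C_K(A)|$, and $|X:C_X(A)|$ divides $|K:C_K(A)|$.
\item[(iii)] $K$ has an $A$-invariant Hall subgroup for every set of primes. If
$K$ is nilpotent and $A$ acts faithfully, then $A$ acts faithfully on the Frattini
quotient $K/\Frat(K)$.
\item[(iv)] If $H\le K$ is $A$-invariant, then $C_K(A)$ is transitive on the
$A$-invariant cosets of $H$, and their number $|C_K(A):C_H(A)|$ divides $|K:H|$.
\item[(v)] If $A$ is abelian and not cyclic, then $K$ is generated by the
subgroups $C_K(x)$ with $1\ne x\in A$.
\item[(vi)] If $A=\{1,g_1,g_2,g_3\}$ is a Klein four-group, then
$|K||C_K(A)|^2=\prod_{i=1}^3|C_K(g_i)|$.
\end{itemize}
\end{lem}

For the divisibility in (iv), take $A$-invariant Sylow $p$-subgroups $Q\le P$ of
$H$ and $K$. Then $C_Q(A)$ and $C_P(A)$ are Sylow subgroups of $C_H(A)$ and
$C_K(A)$, and $|C_P(A):C_Q(A)|\le|P:Q|$.

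We also use the fact that $C_{G/K}(xK)=C_G(x)K/K$ whenever $K$ is normal in $G$
and the order of $x$ is coprime to $|K|$. The next statement combines theorems of
Burnside, Brauer--Suzuki and Gorenstein--Walter (see \cite[Chapters 7, 12 and
16]{gorenstein}).

\begin{thm}\label{thm:rankone}
Let $H$ be a group of even order with no Klein four-subgroup. Then $H/O(H)$ has a
unique involution. Either $H/O(H)$ is a $2$-group, or its quotient by this
involution is $A_7$ or lies between $\PSL_2(q)$ and $\PGamL_2(q)$ for some odd $q$.
\end{thm}

\subsection{Finite simple groups}

The \emph{prime graph} of a group $H$ has the prime divisors of $|H|$ as vertices,
and distinct primes $p,p'$ are adjacent when $H$ has an element of order $pp'$. We
call a connected component \emph{odd} if it does not contain $2$.

\begin{thm}[Gruenberg--Kegel, Williams \cite{williams}]\label{thm:gk}
Let $H$ have disconnected prime graph and $F(H)=1$.
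\begin{itemize}
\item[(i)] $H$ is almost simple. If $T$ is its socle, then every prime dividing
$|H:T|$ lies in the component of $2$.
\item[(ii)] For each odd component $\pi$ of the prime graph of $T$, there is a
Hall $\pi$-subgroup of $T$ which meets its other conjugates trivially.
\end{itemize}
\end{thm}

\begin{lem}\label{lem:three}
Let $T$ be a nonabelian simple group whose prime graph has at least two odd
components. Let $w_T=|T|_S$, where $S$ is the union of the odd components. Then
$|T|>2w_T^2$, unless $T$ is $\PSL_2(q)$, $\Sz(q)$, $\PSL_3(4)$ or $J_1$.
\end{lem}

\begin{proof}
These groups and their components were determined in \cite{williams,kondratev};
see also the tables in \cite{kondratev-mazurov}. Apart from $\PSL_2(q)$ and
$\Sz(q)$, the families that occur are as follows.
\[
\begin{array}{l|l}
T & w_T\\ \hline
A_p,\ \ p\ge7,\ p\text{ and }p-2\text{ prime} & p(p-2)\\
{}^2D_p(3),\ \ p\text{ a Fermat prime} & (3^{p-1}+1)(3^p+1)/8\\
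G_2(q),\ \ q=3^f & q^4+q^2+1\\
{}^2G_2(q) & q^2-q+1\\
F_4(q),\ \ q=2^f & (q^4+1)(q^4-q^2+1)\\
{}^2F_4(q) & q^4-q^2+1\\
E_8(q) & \text{less than } q^{40}
\end{array}
\]
The other groups are $\PSL_3(4)$, $\PSU_6(2)$, ${}^2E_6(2)$, $E_7(2)$, $E_7(3)$
and some sporadic groups. The inequality is now read off from the group orders.
The closest cases are $|A_7|=2520>2\cdot35^2$, $|M_{11}|=7920>2\cdot55^2$ and
$|M_{22}|=443520>2\cdot385^2$.
\end{proof}

\begin{lem}\label{lem:simple}
Fix a constant $B$. Let $T$ be a nonabelian simple group whose involutions form at
most $B$ classes under $\Aut(T)$, and suppose that $\gcd(|C_T(g)|,|g^T|)\le B$ for
every involution $g\in T$. If $|T|$ is sufficiently large in terms of $B$, then
$T$ is $\PSL_2(q)$ or $\Sz(q)$.
\end{lem}

\begin{proof}
By the classification, $T$ is alternating or of Lie type. In $A_d$ with $d>6$,
consider involutions moving $4i$ points. In a classical group of dimension $d>8$,
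consider involutions whose commutator space on the natural module has dimension
$4i<d/2$. In both cases, different values of $i$ give different classes under
$\Aut(T)$. So $T$ is of Lie type and of bounded rank, over a field whose order $q$
is as large as we like. Suppose that $T$ is neither $\PSL_2(q)$ nor $\Sz(q)$.

Let $q$ be odd, and let $g$ be any involution. Its connected centralizer in the
ambient algebraic group is a proper reductive subgroup of maximal rank, and it is
not a torus, because the type is not $A_1$ (see \cite[Section 4.5]{gls}). Hence
$q$ divides both $|C_T(g)|$ and $|g^T|$, a contradiction.

Let $q$ be even, and let $g$ be a long root involution (see
\cite{aschbacher-seitz} and \cite[Chapter 3]{gls}). If $T=\PSU_3(q)$, then
$|C_T(g)|=q^3(q+1)/\gcd(3,q+1)$ and $|g^T|=(q^3+1)(q-1)$, so the greatest common
divisor is at least $(q+1)/3$. Otherwise $T$ has twisted rank at least $2$. The
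center of a long root subgroup then has order $q$, it meets its other conjugates
trivially, and a Cartan subgroup $H$ is transitive on its involutions. It follows
that $q-1$ divides $|g^T|$ and that $|C_H(g)|=|H|/(q-1)$. Moreover, $(q-1)^2$
divides $\delta|H|$, where $\delta$ is the order of the group of outer diagonal
automorphisms, which is bounded in terms of the rank. Thus
$\gcd(|C_T(g)|,|g^T|)\ge(q-1)/\delta$, again a contradiction.
\end{proof}

\subsection{Prime factors of polynomial values}

We need the following consequence of the $p$-adic Thue--Siegel--Roth theorem; see
\cite[Theorem 2.1]{beg}.

\begin{thm}\label{thm:spart}
Let $f\in\Z[X]$ have degree $d\ge2$ and no repeated roots, let $S$ be a finite set
of primes, and let $\varepsilon>0$. There is a constant $\kappa$ such that
$f(x)_S\le\kappa f(x)^{1/d+\varepsilon}$ for all integers $x$ with $f(x)>0$. In
particular, $f(x)$ has a prime factor outside $S$ once $|f(x)|$ is large.
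\end{thm}

\section{Conjugacy class intersections}\label{sect:classes}

We keep the notation of Subsection \ref{subsec:moore}. In Subsection
\ref{subsec:all} we prove the class formula and draw two consequences, and in
Subsection \ref{subsec:coprime} we treat the case $\gcd(n,c)=1$.

\subsection{Results that hold for all $r\ge2$}\label{subsec:all}

The first lemma is the familiar vanishing of projective characters. We include
the short proof.

\begin{lem}\label{lem:idempotent}
Let $\ell$ be a prime, and let $E=\sum_y\epsilon_y y$ be an idempotent of $\Q[G]$
whose coefficients have denominators prime to $\ell$. If $\ell$ divides the order
of $x\in G$, then $\sum_{y\in x^G}\epsilon_y=0$.
\end{lem}

\begin{proof}
Let $\zeta$ be a primitive $n$th root of unity, and let $R$ be the localization of
$\Z[\zeta]$ at a prime ideal containing $\ell$. The left ideal $P=R[G]E$ is a
projective $R[G]$-module. The trace of $x^{-1}$ on $P$ is the trace of the map
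$v\mapsto x^{-1}vE$ on $R[G]$, which is
\[
\sum_{v\in G}\epsilon_{v^{-1}xv}=|C_G(x)|\sum_{y\in x^G}\epsilon_y .
\]
Write $x^{-1}=x_1x_2$, where $x_1\ne1$ has $\ell$-power order, $x_2$ has order
prime to $\ell$, and the two commute. Then $P$ is the direct sum of the
eigenspaces of $x_2$. Each eigenspace is projective, and hence free, over the
local ring $R[\langle x_1\rangle]$, so $x_1$ has trace $0$ on it. Therefore
$x^{-1}$ has trace $0$ on $P$.
\end{proof}

The next theorem should be compared with \cite[Theorem 3.12]{nelson-swartz}.

\begin{thm}\label{thm:class}
Let $\{u,u'\}=\{m,m+c\}$, and let $\ell$ be a prime which divides $u$ but not $c$.
If $\ell$ divides the order of $x\in G$, then
\[
|x^G|=u'\,|x^G\cap D|\qquad\text{and}\qquad |C_G(x)|\,|x^G\cap D|=u .
\]
In particular, $|C_G(x)|$ divides $u$.
\end{thm}

\begin{proof}
Equation \eqref{eq:moore} says that $(D-a)(D+a+1)=\hG$. Using also
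$D\hG=\hG D=(m+a)\hG$ and $\hG^2=m(m+c)\hG$, we find that
\[
E_+=\frac1c\Bigl(D+a+1-\frac{\hG}{m}\Bigr)\qquad\text{and}\qquad
E_-=\frac1c\Bigl(a-D+\frac{\hG}{m+c}\Bigr)
\]
are idempotents. Since $\ell\nmid c$, we have $\ell\nmid u'$. Lemma
\ref{lem:idempotent} therefore applies to $E_+$ if $u'=m$, and to $E_-$ if
$u'=m+c$. In both cases it gives $|x^G\cap D|-|x^G|/u'=0$. The second equation
follows because $n=uu'$.
\end{proof}

\begin{cor}\label{cor:inv}
Let $g\in G$ be an involution, and put $j=|g^G\cap D|$.
\begin{itemize}
\item[(i)] $1\le j\le r$, $|g^G|=wj$ and $|C_G(g)|=e/j$.
\item[(ii)] Every common divisor of $e$ and $|g^G|$ divides $cj$, and so is at
most $cr$.
\item[(iii)] $G$ has at most $r$ classes of involutions.
\end{itemize}
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:class} with $\ell=2$ and $u=e$. Every involution in $D$
lies in $D\cap D^{-1}$, which has $r$ elements. This gives (i) and (iii), and (ii)
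follows from $\gcd(e,w)\mid c$.
\end{proof}

The hypothesis $r\ge2$ is essential in the next result, which fails for the Kautz
digraphs.

\begin{prop}\label{prop:fitting}
Every prime dividing $|F(G)|$ divides $c$.
\end{prop}

\begin{proof}
Otherwise $G$ has a nontrivial abelian normal $\ell$-subgroup $N$ for a prime
$\ell\nmid c$. Choose $u,u'$ as in Theorem \ref{thm:class}, so that $|N|$ divides
$u$. Summing over the nonidentity classes in $N$, we get $|N|-1=u'|N\cap D|$.
Hence $u>u'$, that is, $u=m+c$ and $u'=m$. If $|N\cap D|\ge2$, then
$2m+1\le m+c$, contrary to \eqref{eq:m}. So $|N|=m+1$. Then $m+1$ divides $m+c$,
and therefore divides $c-1$. This is impossible, since $0<c-1<m+1$.
\end{proof}

\subsection{The case when $n$ is coprime to $4r-3$}\label{subsec:coprime}

\begin{thm}\label{thm:coprime}
If a mixed Moore Cayley graph of order $n$ has degrees $r\ge2$ and $z\ge1$, then
$\gcd(n,4r-3)>1$. Equivalently, $\gcd(4z+5,4r-3)>1$.
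\end{thm}

\begin{proof}
The two statements are equivalent because $n\equiv m^2$ and $4m\equiv4z+5$ modulo
$c$. Suppose that $\gcd(n,c)=1$. Then $\gcd(e,w)=1$, and $F(G)=1$ by Proposition
\ref{prop:fitting}. By Theorem \ref{thm:class}, no prime divisor of $e$ is
adjacent to a prime divisor of $w$ in the prime graph of $G$. By Theorem
\ref{thm:gk}(i), $G$ is almost simple with socle $T$, the integer $w$ divides
$|T|$, and the prime divisors of $w$ form a union of odd components of the prime
graph of $T$.

Suppose first that they form a single component. By Theorem \ref{thm:gk}(ii), $T$
has a Hall subgroup $H$ of order $w$ which meets its other conjugates trivially.
Then $H$ permutes these other conjugates semiregularly, so $|T:N_T(H)|\ge w+1$.
Also $N_T(H)\ne H$ by Frobenius's theorem, as $T$ is simple. Hence
$e\ge|T:H|\ge2(w+1)$, contrary to \eqref{eq:ew}.

So at least two odd components are involved. By \eqref{eq:ew}, we have
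$|T|\le n\le2w^2$, and Lemma \ref{lem:three} leaves four cases. In each of them we
use $w/2\le e\le2w$.

Let $T=\PSL_2(q)$ with $q=p^f\ge4$. There are exactly two odd components. If $q$
is even, then $w=q^2-1$ and $e=q|G:T|\le qf$. If $q\equiv\eta\pmod4$ with
$\eta=\pm1$, then $w=q(q+\eta)/2$ and $e=(q-\eta)|G:T|\le2f(q-\eta)$. The
inequality $2e\ge w$ now forces $q\in\{4,5,7,9\}$ and $G=\Aut(T)$. Each of these
groups has an element of order $6$, while $3$ divides $w$. This is a
contradiction.

Let $T=\Sz(q)$ with $q=2^f\ge8$. The odd components consist of the prime divisors
of $q-1$, $q-\sqrt{2q}+1$ and $q+\sqrt{2q}+1$, respectively. If $w$ is the product
of two of these numbers, then $w<2q^2$ and $e\ge5q^2$. If $w$ is the product of
all three, then $w=(q-1)(q^2+1)>2fq^2\ge2e$. Both are impossible.

Let $T=\PSL_3(4)$, of order $64\cdot9\cdot5\cdot7$. The odd components are
$\{3\}$, $\{5\}$ and $\{7\}$, and $|T|\le2w^2$ forces $w=315$. Then $|G:T|$
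divides $4$, and $2e\ge w$ gives $e=256$. So $c=59$, $a=29$ and $m=256<a^2$,
contrary to \eqref{eq:m}.

Finally, let $T=J_1$. Then $n=175560$ and $w\in\{77,133,209,1463\}$, and none of
these values satisfies $w^2/2\le n\le2w^2$.
\end{proof}

\begin{ex}
Suppose that $c$ is a prime power. By Theorem \ref{thm:bosak}, $c$ divides exactly
one of $4z-3$ and $4z+5$, and Theorem \ref{thm:coprime} excludes the first
possibility for Cayley graphs. Thus there are no mixed Moore Cayley graphs with
$r=3$ and $z\equiv0\pmod3$, with $r=7$ and $z\equiv2\pmod5$, with $r=13$ and
$z\equiv6\pmod7$, or with $r=21$ and $z\equiv3\pmod9$. The three known graphs have
$r=3$ and $z\in\{1,7\}$, in the other residue class.
\end{ex}

\section{Cayley graphs of fixed undirected degree}\label{sect:finite}

\begin{thm}\label{thm:main}
For each $r\ge2$, there are only finitely many mixed Moore Cayley graphs of
undirected degree $r$.
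\end{thm}

Since the proof is long, we first describe its shape. By Corollary \ref{cor:inv},
an involution has a class and a centralizer of nearly equal and nearly coprime
sizes, as in a sharply $2$-transitive group. If $G$ contains a Klein four-group,
this forces either a normal $2$-subgroup or a large simple section of rank one,
and we exclude both. Otherwise $G=O(G)C_G(g)$ for an involution $g$, and we show
that $w$ has only small prime factors. Theorem \ref{thm:spart} then says that $e$
consists almost entirely of large primes. These primes yield a cyclic group which
is almost the whole multiplicative group of a finite field, but which meets a
large subfield trivially. That is the final contradiction.

Throughout the section, $r$ is fixed, and \emph{bounded} means bounded in terms of
$r$. We must show that $m$ is bounded. Let $S$ be the set of primes not exceeding
$(cr)^2$, and call a prime \emph{large} if it lies outside $S$. Put $O=O(G)$ and
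$\bG=G/O$. Every involution $\bg$ of $\bG$ is the image of an involution $g$ of
$G$, and $C_{\bG}(\bg)$ is the image of $C_G(g)$. Hence
\begin{equation}\label{eq:bar}
|C_{\bG}(\bg)|\text{ divides }e,\qquad |g^G|=|\bg^{\,\bG}|\,|O:C_O(g)| .
\end{equation}

\subsection{Groups that contain a Klein four-group}

\begin{lem}\label{lem:bw}
If $G$ contains a Klein four-group, then every involution $g\in G$ satisfies
$|O:C_O(g)|\le(cr)^2$ and $|\bg^{\,\bG}|\ge w/(cr)^2$.
\end{lem}

\begin{proof}
A Sylow $2$-subgroup containing $g$ has more than one involution, and one of its
involutions is central. So $g$ lies in a four-group $V=\{1,g,g_2,g_3\}$. By Lemma
\ref{lem:coprime}(vi), $|O:C_O(g)|=y_2y_3$, where $y_i=|C_O(g_i):C_O(V)|$. Now
$y_i$ divides $|C_G(g_i)|$, which divides $e$. It also divides $|g^G|$, by
\eqref{eq:bar}. So $y_i\le cr$ by Corollary \ref{cor:inv}(ii). The second
inequality follows from \eqref{eq:bar}, since $|g^G|\ge w$.
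\end{proof}

\begin{prop}\label{prop:four}
If $G$ contains a Klein four-group, then $m$ is bounded.
\end{prop}

\begin{proof}
Let $\bM=M/O$ be a minimal normal subgroup of $\bG$. It has even order, so it
contains a class of involutions of $\bG$. By Lemma \ref{lem:bw},
\begin{equation}\label{eq:M}
|\bM|>w/(cr)^2 .
\end{equation}

Suppose first that $\bM$ is an elementary abelian $2$-group, and let
$1\ne\bg\in\bM$. Since $\bM\le C_{\bG}(\bg)$, we have
$|\bG|\ge|\bM||\bg^{\,\bG}|\ge w^2/(cr)^4$, and so $|O|\le2(cr)^4$. The normal
subgroup $C_M(O)$ of $G$ is a central extension of $Z(O)$ by a $2$-group. It is
therefore nilpotent, and it has odd order by Proposition \ref{prop:fitting}. Thus
$|\bM|\le|M:C_M(O)|\le|O|!$, and $m$ is bounded by \eqref{eq:M}.

Now suppose that $\bM=T^i$ with $T$ nonabelian simple, and let $\bg$ be any
involution in the first factor. Then $|C_T(\bg)|$ divides $e$, and $|\bg^{\,T}|$
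divides $|g^G|$. By Corollary \ref{cor:inv}(ii),
\begin{equation}\label{eq:gcd}
\gcd(|C_T(\bg)|,|\bg^{\,T}|)\le cr .
\end{equation}
If $i\ge2$, then $|T|^{i-1}$ divides $|C_{\bG}(\bg)|$, and hence $e$. So
$|\bg^{\,T}|$ divides both $e$ and $|g^G|$, whence $|\bg^{\,T}|\le cr$ and
$|T|\le(cr)!$. Also $i\le1+\log_2e$. Therefore
\[
w/(cr)^2\le|\bg^{\,\bG}|\le i|T|\le(1+\log_2 2w)(cr)!,
\]
and $m$ is bounded.

We may thus assume that $\bM=T$ and, by \eqref{eq:M}, that $|T|$ is as large as we
like. By \eqref{eq:gcd}, Corollary \ref{cor:inv}(iii) and Lemma \ref{lem:simple},
$T$ is $\PSL_2(q)$ or $\Sz(q)$. So $T$ has a single class of involutions. Its size
$s$ is $q(q\pm1)/2$ or $q^2-1$ for $\PSL_2(q)$, and $(q^2+1)(q-1)$ for $\Sz(q)$.
In all cases $s^2\ge q|T|/3$ and $|\Out(T)|\le2\log_2q$.

By Theorem \ref{thm:spart}, we may assume that $s$ has a large prime factor
$\ell$. As $s$ divides $|g^G|=wj$ with $j\le r$, the prime $\ell$ divides $w$, and
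so it does not divide $e$. It does not divide $|O|=|O:C_O(g)||C_O(g)|$ either, by
Lemma \ref{lem:bw}. The group $T$ is generated by three involutions \cite{msw}.
Lift them to involutions $g_1,g_2,g_3$ of $G$, put $H=\langle g_1,g_2,g_3\rangle$,
and choose $x\in H$ of order $\ell$. By Theorem \ref{thm:class}, $|C_G(x)|$
divides $w$, and hence so does $|C_{\bG}(\overline x)|$. Now $C_O(H)$ centralizes
$g_1$ and $x$, while $C_{\bG}(T)$ centralizes their images. So the orders of these
two groups divide $\gcd(e,w)$, and they are at most $c$. Since
$|O:C_O(H)|\le(cr)^6$ by Lemma \ref{lem:bw}, we obtain
\[
\frac{q|T|}{6r^2}\le\frac{s^2}{2r^2}\le\frac{w^2}{2}\le n
\le|O||C_{\bG}(T)||\Aut(T)|\le2c^2(cr)^6\,|T|\log_2q .
\]
Thus $q$ is bounded, and so is $m$ by \eqref{eq:M}.
\end{proof}

\subsection{Groups that contain no Klein four-group}

In this subsection $G$ has no Klein four-subgroup. Fix an involution $g$, and put
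$C=C_G(g)$ and $j=|g^G\cap D|$. By Theorem \ref{thm:rankone}, $\bg$ is central in
$\bG$. Therefore
\begin{equation}\label{eq:OC}
G=OC,\qquad |O:C_O(g)|=wj,\qquad |\bG|\text{ divides }|C|=e/j .
\end{equation}

\begin{lem}\label{lem:smooth}
The largest divisor of $w$ coprime to $c$ is bounded, and $w$ has no large prime
factor.
\end{lem}

\begin{proof}
Let $\pi$ be the set of primes which divide $w$ but not $c$. None of them divides
$e$. So a $g$-invariant Hall $\pi$-subgroup $L$ of $O$ has order $w_\pi$, and
$C_L(g)=1$. Hence $L$ is abelian and is inverted by $g$.

Let $F=F(O)$. Then $|F|$ is coprime to $|L|$ by Proposition \ref{prop:fitting},
and $C_O(F)\le F$ because $O$ is solvable. So $L$ acts faithfully on $F$, hence on
$W=F/\Frat(F)$, and hence on $U=[W,L]$. Regard each Sylow subgroup of $U$ as a
vector space, and extend scalars to an algebraic closure. We get a direct sum of
eigenspaces for nontrivial characters $\lambda$ of $L$, and $g$ interchanges the
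eigenspaces of $\lambda$ and $\lambda^{-1}\ne\lambda$. It follows that
$|C_U(g)|=|U:C_U(g)|$. By Lemma \ref{lem:coprime}(ii), this number divides both
$e$ and $wj$, so it is at most $cr$. Thus $|U|\le(cr)^2$, and $w_\pi=|L|$ divides
$((cr)^2)!$.
\end{proof}

We apply Theorem \ref{thm:spart} to $f(X)=X(X+c)$. Since $n_S=we_S$ by Lemma
\ref{lem:smooth}, and $w\ge m$, there is a constant $\kappa_1$ depending only on
$r$ such that
\begin{equation}\label{eq:eS}
e_S\le\kappa_1m^{\varepsilon},\qquad\text{where }\varepsilon=\frac1{10c}.
\end{equation}
From here on we assume that $m$ is sufficiently large. Then $e$ has a large prime
factor. Moreover, $C$ contains a Sylow $\ell$-subgroup of $G$ for every large
prime $\ell$, since $|G:C|=wj$.

Let $K=[O,g]$. This subgroup is normalized by $O$ and by $C$, so it is normal in
$G$. By Lemma \ref{lem:coprime}(i), we have $K=[K,g]$, $g^G=g^K$ and
$|K:C_K(g)|=wj$.

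\begin{lem}\label{lem:K}
No large prime divides $|K|$.
\end{lem}

\begin{proof}
Let $\ell$ be large, and let $X$ be a chief factor of $G$ inside $K$ which is an
$\ell$-group. Since $|X:C_X(g)|$ divides $wj$, the involution $g$ centralizes $X$.
So does $K$, which lies in the normal closure of $g$. Thus all $\ell$-chief
factors of $K$ are central, and $K$ has a normal $\ell$-complement $K_0$. By the
same divisibility, $g$ centralizes $K/K_0$, and so $K=[K,g]\le K_0$.
\end{proof}

\begin{lem}\label{lem:p}
There is a prime $p$ dividing $c$ with the following properties.
\begin{itemize}
\item[(i)] $C$ has an element of order $p$, and $|C|_p\le c$. It has no element of
order $p\ell$ with $\ell$ large.
\item[(ii)] $G$ has a chief factor $X$ inside $K$ which is a $p$-group with
$c<|X|\le2cm$, such that $|C_X(x)|\le c$ for every $x\in C$ of large prime order.
\end{itemize}
\end{lem}

\begin{proof}
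Let $x\in C$ have large prime order $\ell$. Then $\ell$ divides $e$, so $|C_G(x)|$
divides $e$ by Theorem \ref{thm:class}. Let $y$ be the number of elements of $g^G$
that commute with $x$. We may identify $g^G$ with the set of cosets of $C_K(g)$ in
$K$, and $x$ acts coprimely on $K$ by Lemma \ref{lem:K}. By Lemma
\ref{lem:coprime}(iv), $y$ divides $wj$, and $C_K(x)$ is transitive on these $y$
elements. In particular,
\[
|C_G(x)|=y\,|C_C(x)| .
\]
So $y$ also divides $e$, and $y\le cr$ by Corollary \ref{cor:inv}(ii). On the
other hand, counting the orbits of $\langle x\rangle$ on $g^G$ gives
\[
y\equiv wj\equiv(w-e)j\pmod\ell,
\]
where $w-e=\pm c$. As $\ell>2cr$, this forces $w=e+c$ and $y=cj$. Consequently we
may write $e=ct$ and $w=c(t+1)$, where $j$ divides $t$, and $|C_C(x)|$ divides $t$
for every such $x$.

By Lemma \ref{lem:smooth}, since $m$ is large, some prime $p$ divides both $t+1$
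and $c$. Then $p\nmid t$, so $|C|_p=e_p=c_p$, and $p$ does not divide any
$|C_C(x)|$. This proves (i).

For every $x$ as above, $|C_K(x)|_p\le e_p=c_p<w_p\le|K|_p$. By Lemma
\ref{lem:coprime}(ii), every $p$-chief factor $X$ of $G$ inside $K$ has
$|C_X(x)|\le c$, and a given $x$ acts nontrivially on at least one such factor.
That factor satisfies $c<\ell<|X|\le n_p\le cw\le2cm$, which proves (ii).
\end{proof}

We fix such $p$ and $X$. We shall repeatedly use the fact that an element of large
prime order acts trivially on any group of order at most $c$.

\begin{lem}\label{lem:top}
For each large prime $\ell$, the Sylow $\ell$-subgroups of $C$ are cyclic.
Moreover, $|\bG|\le\kappa_2m^{4\varepsilon}$ for a constant $\kappa_2$ depending
only on $r$.
\end{lem}

\begin{proof}
Suppose that $A\le C$ is elementary abelian of order $\ell^2$. For $1\ne x\in A$,
the $A$-invariant group $C_X(x)$ has order at most $c$, so it equals $C_X(A)$. By
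Lemma \ref{lem:coprime}(v), $X=C_X(A)$, contrary to Lemma \ref{lem:p}(ii). As
$\ell$ is odd, the first statement follows.

We now use Theorem \ref{thm:rankone}. If $\bG$ is a $2$-group, then
$|\bG|\le e_S$, and in the case of $A_7$ its order is bounded. In the remaining
case $|\bG|\le2q^4$, where $q$ is a power of a prime $\ell$ and $q$ divides $e$.
If $\ell\in S$, then $q\le e_S$. In view of \eqref{eq:eS}, it only remains to
treat a large prime $\ell$.

Let $L$ be a Sylow $\ell$-subgroup of $C$. It is cyclic, and $\bG$ is a quotient
of $C$, so $q=\ell$. The normalizer $N_C(L)$ maps onto the normalizer of a Sylow
$\ell$-subgroup of $\bG$, and so it induces at least $(\ell-1)/2$ automorphisms on
the quotient of $L$ of order $\ell$. Since $L$ is cyclic, it induces equally many
on the subgroup $\langle x\rangle$ of order $\ell$. Now $x$ acts nontrivially on
$X$, so it has at least $(\ell-1)/2$ distinct eigenvalues there. Hence
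$(q-1)/2\le\dim X\le\log_2(2cm)$, and the bound follows.
\end{proof}

\begin{lem}\label{lem:Z}
Let $h\in C$ have order $p$. There is a cyclic subgroup $Z\le C$, normalized by
$h$ and of order divisible only by large primes, such that $C_Z(h)=1$ and
$|Z|\ge m^{1-5\varepsilon}/(\kappa_1\kappa_2)$.
\end{lem}

\begin{proof}
Let $R=C\cap O$, so that $C/R\cong\bG$. The group $R\langle h\rangle$ is solvable.
Let $H$ be a Hall subgroup of it which contains $h$, for the set consisting of $p$
and all large primes. Then
\[
\frac{|H|}{|H|_p}=\frac{|R|}{|R|_S}\ge\frac{e}{e_S|\bG|}
\ge\frac{m^{1-5\varepsilon}}{\kappa_1\kappa_2}
\]
by \eqref{eq:eS} and Lemma \ref{lem:top}. In particular, $H$ has an element of
large prime order. This element centralizes every normal $p$-subgroup of $H$, as
such a subgroup has order at most $c$. By Lemma \ref{lem:p}(i), it follows that
$Z=F(H)$ has order prime to $p$. So $Z$ is cyclic by Lemma \ref{lem:top}, and
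$H/Z$ is abelian, because it embeds in $\Aut(Z)$. The order of $H/Z$ is divisible
by $p$, and so Lemma \ref{lem:p}(i) shows that it is not divisible by a large
prime. Thus $|Z|=|H|/|H|_p$. Finally, $C_Z(h)=1$, again by Lemma \ref{lem:p}(i).
\end{proof}

\begin{prop}\label{prop:nofour}
If $G$ contains no Klein four-group, then $m$ is bounded.
\end{prop}

\begin{proof}
Suppose that $m$ is large. Take $h$ and $Z$ as in Lemma \ref{lem:Z}, and put
$Y=[X,Z]$. This is a nonzero module for $Z\langle h\rangle$, and $C_Y(Z)=0$. If
$x\in Z$ has prime order, then $C_Y(x)$ is $Z$-invariant and has order at most
$c$. It is therefore centralized by $Z$, and so it is zero. Thus $Z$ acts
semiregularly on the nonzero vectors of $Y$, and every irreducible $Z$-submodule
of $Y$ has more than $|Z|$ elements. Since $|Y|\le2cm<|Z|^2$ for large $m$,
Maschke's theorem shows that $Y$ is irreducible under $Z$.

It follows that $Z$ generates a field $\F_Q$ of endomorphisms of $Y$, where
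$Q=|Y|$, and that $Z\le\F_Q^\times$. Conjugation by $h$ induces an automorphism of
$\F_Q$. As $C_Z(h)=1$, this automorphism has order $p$, and its fixed field, of
order $Q^{1/p}$, meets $Z$ trivially. Therefore
\[
\frac{m^{1-1/(2c)}}{\kappa_1\kappa_2}\le|Z|\le\frac{Q-1}{Q^{1/p}-1}
\le2Q^{1-1/p}\le2(2cm)^{1-1/c},
\]
which is false for large $m$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The graphs with $z=0$ and undirected degree $r$ have $r^2+1$ vertices, so we may
keep our assumption that $z\ge1$. By Propositions \ref{prop:four} and
\ref{prop:nofour}, $m$ is bounded in terms of $r$. Hence so is the order
$n=m(m+c)$ of the graph.
\end{proof}

\begin{rem}
\begin{itemize}
\item[(1)] The proof gives no explicit bound on $n$, because the constant in
Theorem \ref{thm:spart} is ineffective. In particular, we have not shown that the
three known graphs are the only Cayley examples with $r=3$.
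\item[(2)] Theorem \ref{thm:main} does not exclude an infinite family of Cayley
examples in which $r$ grows. By Theorem \ref{thm:coprime}, every member of such a
family would have $\gcd(4z+5,4r-3)>1$.
\item[(3)] Regularity of the group action is used throughout. It remains open
whether some $r\ge2$ admits infinitely many mixed Moore graphs that are not Cayley
graphs.
\end{itemize}
\end{rem}

\end{document}
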